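\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\V{\mathrm{V}}
\newcommand\Tan{\mathrm{T}}
\newcommand\curv{\mathcal{R}}
\newcommand\intp{\mathbin\lrcorner}
\newcommand\Wedge{{\textstyle\bigwedge}}
\newcommand\Me{M_\eps}

\title{Killing spinor-valued forms in constant curvature:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the classification, due to Somberg and Zima, of
Killing spinor-valued forms on model spaces of constant curvature.
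It covers all dimensions, signatures, degrees and Killing numbers, and
includes the explicit formulas for the solutions.
The curvature of a coordinate plane is evaluated on vectors of that same
plane, so that each integrability condition is solved by cancelling one
invertible Clifford product.
\end{abstract}

\begin{quote}
\small
\textit{Keywords:}
Killing spinor-valued forms, integrability conditions, Killing spinors,
spaces of constant curvature

\textit{MSC2020 classification:}
35N10, 53B20, 53C27, 53C50
\end{quote}

\section{Introduction}

A differential form is Killing when its covariant derivative is totally
skew-symmetric.
The condition makes sense for forms with values in any vector bundle
with connection.
Applied to the spinor bundle with the connection whose parallel sections
are the Killing spinors with Killing number $a$, it defines
\emph{Killing spinor-valued forms}.
The tensor product of a Killing-Yano form and a Killing spinor is always
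a solution, and it is natural to ask what other solutions there are.

Scalar-valued Killing forms go back to Yano \cite{yan52}; their
prolongation and their relation to parallel forms on the metric cone are
treated by Semmelmann in \cite{sem03}.
The cone description of Killing spinors is due to B\"ar \cite{bar93},
and Somberg and Zima extended it to special Killing spinor-valued forms
in \cite{sz16}.
A different generalization of Killing spinors, to irreducible bundles of
higher spin, has recently been studied by Homma, Imada and Ohno
\cite{hio26}.

In \cite{sz20}, Somberg and Zima found all Killing spinor-valued forms
on the model spaces of curvature $\eps=\pm1$.
For $a=\pm\frac12\sqrt\eps$ the solutions are spanned by the tensor
products above.
There is an exceptional family in degree $1$ with
$a=\pm\frac32\sqrt\eps$, and there is nothing else in positive degree.
Their proof, the only earlier one known to us, prolongs the equation,
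decomposes the curvature action by symmetry type, and computes three
successive traces of each of two integrability conditions.
The surviving $1$-forms are then converted into special $0$-forms and
into parallel forms on the cone, with a separate argument for $a=0$.

The purpose of this article is to prove the same classification
directly.
For orthonormal $X,Y$, the curvature $\curv^a_{X,Y}$ acting on the
spinor values is a multiple of the Clifford product $XY$, so it is
either zero or invertible.
If we insert the \emph{same} vectors $X,Y$ as arguments of the forms in
the Ricci identity, the unknown derivatives and the curvature of the
form part both disappear, and $\curv^a_{X,Y}$ can be cancelled.
This replaces the general prolongation, the symmetry decomposition and
all the trace computations.
The value $\frac32$ then comes from one more use of the Ricci identity.
The statement, the formulas for the solutions and the intermediate
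equation \eqref{eq:closed} belong to \cite{sz20}, but no result of that
paper is assumed.

The article is organized as follows.
Section~\ref{sec:kvf} contains two lemmas on forms with values in an
arbitrary vector bundle.
In Section~\ref{sec:ksf} we pass to spinor values and record the
curvature.
In Section~\ref{sec:model} we write down the solutions, state the
classification as Theorem~\ref{main}, and prove it.

\section{Killing vector-valued forms}
\label{sec:kvf}

Throughout, $(M,g)$ is a connected (pseudo-)Riemannian manifold of
dimension $n\ge2$ and constant sectional curvature $\eps=\pm1$, with
Levi-Civita connection $\nabla^g$.
Vectors in an orthonormal set satisfy $g(X,X)=\pm1$.
Let $\V$ be a vector bundle over $M$ with a linear connection of
curvature $\curv^\V$, and let $\nabla$ be the coupled connection on
$\V$-valued tensors.
Its curvature on $\V$-valued forms is
\begin{align}\label{eq:curv}
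  \curv_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}
    =\curv^\V_{X,Y}+\eps\rho_{X,Y},
\end{align}
where the parallel tensor $\rho$ acts on the form part only,
\begin{align}\label{eq:rho}
\begin{split}
  \rho_{X,Y}\Phi
    &=X^\flat\wedge(Y\intp\Phi)-Y^\flat\wedge(X\intp\Phi)\\
    &=X\intp(Y^\flat\wedge\Phi)-Y\intp(X^\flat\wedge\Phi).
\end{split}
\end{align}
The second expression shows that, for every form $\Phi$,
\begin{align}\label{eq:plane}
  Y\intp(X\intp\rho_{X,Y}\Phi)=0.
\end{align}

\begin{dfn}
A $\V$-valued $p$-form $\Phi$ is \emph{Killing} if there is a
$\V$-valued $(p+1)$-form $\Xi$, necessarily unique, with
\begin{align}\label{eq:killing}
  \nabla_X\Phi&=X\intp\Xi &&\text{for all }X.
\end{align}
It is \emph{special} with constant $c\in\mathbb{R}$ if moreover
\begin{align}\label{eq:special}
  \nabla_X\Xi&=-cX^\flat\wedge\Phi &&\text{for all }X.
\end{align}
\end{dfn}

For $p=0$ the condition \eqref{eq:killing} is empty, so only special
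forms are of interest in that degree.
In every degree, differentiation of \eqref{eq:killing} gives
\begin{align}\label{eq:ricci}
  \curv_{X,Y}\Phi=Y\intp\nabla_X\Xi-X\intp\nabla_Y\Xi.
\end{align}

\begin{lem}\label{flat}
If $\curv^\V=0$, every Killing form of degree $p\ge1$ is special with
$c=\eps$.
\end{lem}

\begin{proof}
Put $T_X=\nabla_X\Xi+\eps X^\flat\wedge\Phi$.
By \eqref{eq:curv}, \eqref{eq:rho} and \eqref{eq:ricci} we have
$Y\intp T_X=X\intp T_Y$.
Thus $T_X(Y,Z,\dots)$ is symmetric in $X,Y$ and skew-symmetric in
$Y,Z$, and such a tensor is zero.
\end{proof}

\begin{lem}\label{integr}
Let $\Phi$ be a Killing $p$-form and let $X,Y$ be orthogonal.
If $p\ge2$, then
\begin{align}\label{eq:int1}
  \curv^\V_{X,Y}\,\Phi(X,Y,Z_3,\dots,Z_p)&=0
  &&\text{for all }Z_3,\dots,Z_p.
\end{align}
If $p=1$, then
\begin{align}\label{eq:int2}
  3\,\curv^\V_{X,Y}\,\Xi(X,Y)
    =(\nabla_Y\curv^\V)_{X,Y}\,\Phi(X)
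    -(\nabla_X\curv^\V)_{X,Y}\,\Phi(Y).
\end{align}
\end{lem}

\begin{proof}
Contraction with both $X$ and $Y$ annihilates the right hand side of
\eqref{eq:ricci}.
Together with \eqref{eq:plane} this gives \eqref{eq:int1}.

For $p=1$ we differentiate the tensor identity \eqref{eq:ricci},
\begin{align*}
  (\nabla_Z\curv^\V)_{X,Y}\Phi+\curv_{X,Y}(Z\intp\Xi)
    =Y\intp\nabla^2_{Z,X}\Xi-X\intp\nabla^2_{Z,Y}\Xi.
\end{align*}
We take $Z=Y$ and evaluate on $X$, and then take $Z=X$ and evaluate on
$Y$.
In both cases the $\rho$-term is a multiple of $g(X,Y)=0$, so
\begin{align*}
  (\nabla_Y\curv^\V)_{X,Y}\,\Phi(X)-\curv^\V_{X,Y}\,\Xi(X,Y)
    &=-(\nabla^2_{Y,X}\Xi)(X,Y),\\
  (\nabla_X\curv^\V)_{X,Y}\,\Phi(Y)+\curv^\V_{X,Y}\,\Xi(X,Y)
    &=-(\nabla^2_{X,Y}\Xi)(X,Y).
\end{align*}
Subtract the second line from the first.
The right hand side becomes $(\curv_{X,Y}\Xi)(X,Y)$, which equals
$\curv^\V_{X,Y}\,\Xi(X,Y)$ by \eqref{eq:plane}.
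This is \eqref{eq:int2}.
\end{proof}

\begin{rem}
Lemma~\ref{flat} is classical for Killing-Yano forms.
The identities \eqref{eq:int1} and \eqref{eq:int2} are what remains of
the integrability conditions of \cite[Propositions 2 and 6]{sz20} after
contraction with $X$ and $Y$.
No other components of those conditions will be needed.
\end{rem}

\section{Killing spinor-valued forms}
\label{sec:ksf}

Now let $M$ be spin, with complex spinor bundle $\Sigma M$ of rank
$N=2^{\lfloor n/2\rfloor}$.
We write Clifford multiplication by juxtaposition, with the convention
$XY+YX=-2g(X,Y)$.
It is parallel for the spin connection $\nabla^g$, whose curvature is
$-\frac\eps4(XY-YX)$.

\begin{dfn}
A \emph{(special) Killing spinor-valued form} with \emph{Killing number}
$a\in\mathbb{C}$ is a (special) Killing form with values in
$\V=\Sigma M$, equipped with the connection
$\nabla^a_X\Psi=\nabla^g_X\Psi-aX\Psi$.
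A \emph{Killing spinor} with Killing number $a$ is a $\nabla^a$-parallel
spinor field.
\end{dfn}

Thus \eqref{eq:killing} reads $\nabla^g_X\Phi=aX\Phi+X\intp\Xi$, and the
curvature of the values is
\begin{align}\label{eq:curva}
  \curv^a_{X,Y}=\tfrac14(4a^2-\eps)(XY-YX).
\end{align}
It vanishes if $4a^2=\eps$.
Otherwise $\curv^a_{X,Y}=\frac12(4a^2-\eps)XY$ is \emph{invertible} for
every orthonormal pair $X,Y$.
In particular, nonzero Killing spinors require $4a^2=\eps$.

Since $\curv^a$ is $\nabla^g$-parallel, we have
$(\nabla_Z\curv^a)_{X,Y}=-a(Z\curv^a_{X,Y}-\curv^a_{X,Y}Z)$.
For orthonormal $X,Y$, both $X$ and $Y$ anticommute with $XY$, whence
\begin{align}\label{eq:dcurva}
  (\nabla_Z\curv^a)_{X,Y}&=2a\,\curv^a_{X,Y}\,Z
  &&\text{for }Z\in\{X,Y\}.
\end{align}

\section{Model spaces of constant curvature}
\label{sec:model}

Let $E=\mathbb{R}^{n+1}$ carry an inner product $\bar g$ of any
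signature, and let $M=\Me$ be a connected component of the quadric
$\bar g(x,x)=\eps$, with the induced metric and spin structure.
The position vector $x$ is a unit normal, so $x^2=-\eps$ and $xX=-Xx$
for tangent $X$.
We fix $\sqrt\eps$ and let $s=\pm\sqrt\eps$ be either square root of
$\eps$.
Denoting by $\Sigma_{n+1}$ the spinor space of $E$ and by
$\Sigma^\pm_{n+1}$ the half-spinor spaces, we put
\begin{align}
  G&=\tfrac12(1+sx),
  &S&=\begin{cases}
    \Sigma_{n+1} &\text{for $n$ even},\\
    \Sigma^\pm_{n+1} &\text{for $n$ odd and $s=\pm\sqrt\eps$}.
  \end{cases}
\end{align}
The element $G$ is invertible, with inverse $1-sx$.

We use the standard description of spinors on a hypersurface, cf.\
\cite{bgm05}, \cite{sz16}.
For $n$ even, $\Sigma M=M\times\Sigma_{n+1}$.
For $n$ odd, $\Sigma M$ is the subbundle, of half the rank, fixed by the
involution $\sqrt\eps\,x\omega$, where $\omega=\pm1$ on
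$\Sigma^\pm_{n+1}$; the projection onto it agrees with $G$ on $S$.
In both cases $G$ maps $S$ isomorphically onto the fibre $\Sigma_xM$.
Tangent vectors act by the ambient Clifford multiplication, and the
Gauss formulas relate $\nabla^g$ to the flat derivative $\partial$,
\begin{align}\label{eq:gauss}
  \nabla^g_XY&=\partial_XY+\eps g(X,Y)\,x,
  &\nabla^g_X\Psi&=\partial_X\Psi+\tfrac\eps2Xx\Psi.
\end{align}

To a constant $\Theta\in\Wedge^{p+1}E^*\otimes S$ we associate
spinor-valued forms on $M$ of degrees $p$ and $p+1$,
\begin{align}\label{eq:standard}
  \Phi_\Theta&=G\,(x\intp\Theta)|_{\Tan M},
  &\Xi_\Theta&=G\,\Theta|_{\Tan M}.
\end{align}
For $\Theta\in E^*\otimes S$ we also define the spinor-valued $1$-form
\begin{align}\label{eq:exceptional}
  \Phi'_\Theta(Y)=\Xi_\Theta(Y)+sY\Phi_\Theta .
\end{align}
Such a $\Theta$ is called \emph{primitive} if
$\sum_{i=0}^n\bar g(e_i,e_i)\,e_i\Theta(e_i)=0$, where $e_0,\dots,e_n$
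is an orthonormal basis of $E$.

\begin{thm}[Somberg and Zima {\cite[Section 6]{sz20}}]\label{main}
The Killing spinor-valued $p$-forms on $\Me$ with Killing number $a$ are
as follows, where $s=\pm\sqrt\eps$.
\begin{enumerate}
\item[a)]
For $1\le p\le n$ and $a=\frac12s$, they are exactly the forms
$\Phi_\Theta$, with $\Theta\in\Wedge^{p+1}E^*\otimes S$ uniquely
determined.
They are special with $c=\eps$ and form a space of dimension
$\binom{n+1}{p+1}N$.
\item[b)]
For $p=0$, nonzero special forms occur only for $a=\frac12s$.
They are the forms $\Phi_\Theta$ with $\Theta\in E^*\otimes S$, for
which $c=\eps$, and the Killing spinors $G\psi$ with $\psi\in S$, for
which $c=0$ and $\Xi=0$.
\item[c)]
For $p=1$ and $a=\frac32s$, they are exactly the forms $\Phi'_\Theta$,
with primitive $\Theta\in E^*\otimes S$ uniquely determined.
They form a space of dimension $nN$, which meets the span of tensor
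products of Killing-Yano forms and Killing spinors only in zero.
\item[d)]
For all other pairs $(p,a)$ with $p\ge1$, the only solution is zero.
\end{enumerate}
\end{thm}

We shall use the fact that a solution of a closed linear system
$\nabla_X\sigma=A(X)\sigma$ on a connected manifold is determined by its
value at one point.

\subsection{Solutions built from Killing spinors}

\begin{proof}[Proof of parts a) and b)]
For constant $\psi\in S$, the second formula in \eqref{eq:gauss} gives
\begin{align*}
  \nabla^g_X(G\psi)
    =\tfrac s2X\psi+\tfrac14X(\eps x-s)\psi
    =\tfrac s2X\,G\psi .
\end{align*}
So the fields $G\psi$ are Killing spinors with $a=\frac12s$.
They take arbitrary values at a point, hence there are no others.
For constant $\theta\in\Wedge^{p+1}E^*$, the first formula in
\eqref{eq:gauss} shows that $\alpha=(x\intp\theta)|_{\Tan M}$ and
$\beta=\theta|_{\Tan M}$ satisfy
\begin{align*}
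  \nabla^g_X\alpha&=X\intp\beta,
  &\nabla^g_X\beta&=-\eps X^\flat\wedge\alpha .
\end{align*}
Taking sums of tensor products, we see that $(\Phi_\Theta,\Xi_\Theta)$
solves the closed system \eqref{eq:killing}, \eqref{eq:special} with
$a=\frac12s$ and $c=\eps$, for any $p\ge0$.
Since $E=\mathbb{R}x\oplus\Tan_xM$, every initial value at $x$ is
attained by exactly one $\Theta$.
These are therefore all solutions of that system, and a) follows from
Lemma~\ref{flat} because $\curv^a=0$.

Let $\Phi\ne0$ be special of degree $0$.
Substituting \eqref{eq:special} into \eqref{eq:ricci} we get
$\curv^a_{X,Y}\Phi=0$, so $4a^2=\eps$ and $\curv^a=0$.
Differentiation of \eqref{eq:special} gives
$\curv_{X,Y}\Xi=c\rho_{X,Y}\Xi$, that is, $(\eps-c)\rho_{X,Y}\Xi=0$.
For orthonormal $X,Y$ we have $(\rho_{X,Y}\Xi)(X)=\pm\Xi(Y)$.
Hence either $c=\eps$, which is the case just solved, or $\Xi=0$.
In the latter case $\Phi$ is a Killing spinor, and $c=0$ by
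\eqref{eq:special}.
\end{proof}

\subsection{The remaining Killing numbers}

The next two propositions prove part d).

\begin{prop}\label{higher}
If $4a^2\ne\eps$, every Killing spinor-valued form of degree $p\ge2$
with Killing number $a$ is zero.
\end{prop}

\begin{proof}
Let $X,Y,Z_3,\dots,Z_p$ be distinct members of an orthonormal basis.
Cancelling the invertible factor $\curv^a_{X,Y}$ in \eqref{eq:int1}
gives $\Phi(X,Y,Z_3,\dots,Z_p)=0$.
\end{proof}

\begin{prop}\label{one}
Let $\Phi$ be a Killing spinor-valued $1$-form with Killing number
$a=3b$, where $4a^2\ne\eps$.
Then
\begin{align}\label{eq:closed}
  (\nabla^g_X\Phi)(Y)&=b\,\big(X\Phi(Y)+2Y\Phi(X)\big)
  &&\text{for all }X,Y,
\end{align}
and $\Phi=0$ unless $4b^2=\eps$.
\end{prop}

\begin{proof}
For orthonormal $X,Y$, we insert \eqref{eq:dcurva} into \eqref{eq:int2}
and cancel $\curv^a_{X,Y}$ to get
\begin{align*}
  \Xi(X,Y)=2b\,\big(Y\Phi(X)-X\Phi(Y)\big).
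\end{align*}
Both sides are bilinear and skew-symmetric, so this holds for all $X,Y$.
Adding $3bX\Phi(Y)$ yields \eqref{eq:closed}.

Applying \eqref{eq:closed} twice, we find
\begin{align*}
  &((\nabla^g)^2_{X,Y}\Phi)(Z)\\
  &\quad=b^2\big(YX\Phi(Z)+2YZ\Phi(X)+2ZX\Phi(Y)+4ZY\Phi(X)\big)\\
  &\quad=b^2\big(YX\Phi(Z)-4g(Y,Z)\Phi(X)\big)
    +2b^2Z\big(X\Phi(Y)+Y\Phi(X)\big).
\end{align*}
The last term is symmetric in $X,Y$, and therefore
\begin{align*}
  (\nabla^g)^2_{X,Y}\Phi-(\nabla^g)^2_{Y,X}\Phi&=4b^2L_{X,Y}\Phi,
  &L_{X,Y}&=\rho_{X,Y}-\tfrac14(XY-YX).
\end{align*}
On the other hand, the curvature of $\nabla^g$ on spinor-valued forms is
$\eps L_{X,Y}$, by \eqref{eq:curv}.
Thus $4b^2\ne\eps$ implies $L_{X,Y}\Phi=0$.
For orthonormal $X,Y$, evaluation on $X$ then gives
$g(X,X)\Phi(Y)=\frac12XY\Phi(X)$, or equivalently
\begin{align*}
  Y\Phi(X)=-2X\Phi(Y).
\end{align*}
The same holds with $X$ and $Y$ interchanged.
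Hence $Y\Phi(X)=4Y\Phi(X)$, and $\Phi=0$.
\end{proof}

\subsection{Exceptional solutions in degree 1}

\begin{proof}[Proof of part c)]
Let $\Theta\in E^*\otimes S$, and drop it from the notation.
We know that $(\Phi,\Xi)$ solves \eqref{eq:killing}, \eqref{eq:special}
with $a=\frac12s$ and $c=\eps=s^2$.
Using $g(X,X)=-X^2$ we obtain
\begin{align*}
  (\nabla^g_X\Phi')(X)
    &=\big(\tfrac s2X\Xi(X)+\eps X^2\Phi\big)
      +sX\big(\tfrac s2X\Phi+\Xi(X)\big)
    =\tfrac32s\,X\Phi'(X).
\end{align*}
By polarization, $\Phi'$ is Killing with Killing number $\frac32s$.

Every Killing $1$-form with this Killing number satisfies the closed
system \eqref{eq:closed}, so the solution space has dimension at most
$nN$.
The primitive $\Theta$ form a space of dimension exactly $nN$, because
primitivity just expresses $\Theta(e_0)\in S$ in terms of arbitrary
$\Theta(e_1),\dots,\Theta(e_n)\in S$.
So it suffices to show that a primitive $\Theta$ with $\Phi'_\Theta=0$
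is zero.
Fix $x\in M$ and define $\chi\in\Sigma_{n+1}$ by $\Theta(x)=x\chi$.
For tangent $Y$ we have $sYGx=\frac12Y(sx-1)=-GY$, hence
\begin{align*}
  0=\Phi'_\Theta(Y)=G\,\big(\Theta(Y)-Y\chi\big).
\end{align*}
Thus $\Theta(v)=v\chi$ for all $v\in E$.
Primitivity now reads $-(n+1)\chi=0$, so $\Theta=0$.

Finally, a tensor product of a Killing-Yano $1$-form and a Killing
spinor has Killing number $\pm\frac12\sqrt\eps$.
It remains to see that the solution spaces for distinct Killing numbers
are linearly independent.
Let $\Phi$ be any Killing $1$-form with Killing number $a$.
Along a geodesic with unit tangent $X$, the spinor field $\Phi(X)$ lies
in the $a$-eigenspace of the operator $X^{-1}\nabla^g_X$.
Distinct eigenspaces are independent and unit vectors span each tangent
space, so the claim follows.
\end{proof}

\section{Concluding remarks}

Apart from the Ricci identity and the Gauss formulas, the proof uses
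only connectedness.
Theorem~\ref{main} therefore holds, with the same formulas, on every
connected open subset of $\Me$.
It thus describes the local solutions on any manifold of constant
curvature $\pm1$.

The two computations in Proposition~\ref{one} also explain why the
exceptional Killing number does not depend on the dimension.
The coefficient $3$ in \eqref{eq:int2}, an identity involving a single
plane, replaces $a$ by $b=\frac13a$.
The closed system \eqref{eq:closed} then imposes on $b$ the same
condition $4b^2=\eps$ that the Killing spinor equation imposes on $a$.

\end{document}
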